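# Counting the peaks of higher order rogue waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fundamental order-$n$ rogue wave of the nonlinear Schrödinger (NLS) equation is conjectured to have $n(n+1)-1$ peaks. We prove that it has $(1+o(1))n^2$ peaks in the whole plane, and we find the limiting distribution of their positions and heights. We also show that the fundamental pattern does not maximize the number of peaks: for a fixed $c_0>0$ and every large $n$, some order-$n$ rogue wave has at least $(1+c_0)n^2$.

KEYWORDS: rogue wave, peak count, Darboux transformation, nonlinear Schrödinger equation.

**Introduction.** A rogue wave (RW) rises from a uniform background and then returns to it. The standard model is the NLS equation
$$iq_t+q_{xx}+2|q|^2q=0,\tag{1}$$
whose order-$n$ RWs are produced by a degenerate Darboux transformation (DT) [1,2]. He, Zhang, Wang, Porsezian and Fokas [1] considered two conjectures about them.

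- The fundamental pattern has $n(n+1)-1$ peaks, and a completely split pattern has $n(n+1)/2$.
- A ring pattern consists of $2n-1$ peaks around a RW of order $n-2$.

Split patterns and rings have since been derived asymptotically for large parameters [3,4]. The count for the fundamental pattern is harder, because its peaks are not separated. The argument in [1] describes how the peaks of $n$ breathers merge and divide, but it does not control the critical points of $|q|$.

The central height $2n+1$ is known [5], as is the limiting profile near the center [6]. The closest work is that of Bilman and Miller [7]. They found the large-$n$ asymptotics in three regions, called shelves, channels and exterior, and explained the lattice of maxima on the shelves. Their formulas hold inside the separate regions and do not give an upper bound for the number of peaks.

Here a *peak* is a connected component of the set of local maxima of $|q|$ on $\mathbb R^2$. In this work we prove the fundamental count to leading order and determine how the peaks are distributed (Theorem 4). We then construct RWs of the same order that exceed this count by a fixed proportion (Theorem 5). The exact value $n(n+1)-1$ is not proved here.

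**A degenerate DT and its spectral equation.** Put
$$\rho=|q|^2,\quad m=n+\tfrac12,\quad P=\lambda^2+1,\quad \lambda=\cot s,\quad \sqrt P=1/\sin s,\quad \theta=\sqrt P\,(x+2\lambda t).$$
Let $e_1,e_2$ be the coordinate vectors and $e_\pm=(e_1\pm e_2)/\sqrt2$. We write $g^*(\lambda)=\overline{g(\bar\lambda)}$, $g_R=(g+g^*)/2$ and $g_I=(g-g^*)/2i$. The Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, with
$$U=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix},\qquad V=2\lambda U+i\begin{pmatrix}\rho&q_x\\ \bar q_x&-\rho\end{pmatrix}.$$
For the seed $e^{2it}$ it is solved by $\Psi_0=e^{it\sigma_3}e^{-is\sigma_1/2}e^{-i\theta\sigma_3}$, and $Y_0=\Psi_0e^{is\sigma_1/2}$ is entire in $\lambda$.

The degenerate DT is a product $T$ of $n$ factors $\lambda-i\Pi_j$, where the $\Pi_j$ are traceless Hermitian involutions. It is determined by
$$TY_0(e_++we_-)=O((\lambda-i)^n)\tag{2}$$
and the reflected condition at $-i$. It gives $q=e^{2it}+2i\lim_{\lambda\to\infty}\lambda^{1-n}T_{12}$. The function $w$ is analytic at $i$, and its Taylor coefficients are the internal parameters.

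Through Theorem 4 we take $w=0$, which is the fundamental pattern. Then $q(-x,t)=q(x,t)$ and $q(x,-t)=\overline{q(x,t)}$ [7]. By (2),
$$\Psi:=P^{-n/2}T\Psi_0=Ye^{-ims\sigma_1},\qquad Y=TY_0(\lambda-i\sigma_1)^{-n}\ \text{entire}.$$
Define
$$W=P\Psi_\lambda\Psi^{-1}=\begin{pmatrix}-if&g\\-g^*&if\end{pmatrix},\quad S=-i\Psi\sigma_3\Psi^{-1}=\begin{pmatrix}-iF&G\\-G^*&iF\end{pmatrix},\quad \Delta=\det W.$$
The matrix $\Psi e^{i\theta\sigma_3}$ is the product of the $e^{-is\Pi_j}$, $e^{it\sigma_3}$ and $e^{-is\sigma_1/2}$. Hence
$$\|(\Psi e^{i\theta\sigma_3})^{\pm1}\|\le e^{m|\operatorname{Im}s|},\qquad \|S\|\le e^{2m|\operatorname{Im}s|}.\tag{3}$$
For the same reason $W-P\theta'S$ is bounded at infinity and has norm at most $m$ on $\mathbb R$. Since $W=PY_\lambda Y^{-1}+imY\sigma_1Y^{-1}$ is entire, it is a cubic polynomial, and
$$\Delta(\pm i)=m^2,\qquad \Delta=(x+4\lambda t)^2P^2+O(\lambda^3),\tag{4}$$
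$$\Big|\sqrt\Delta-\sqrt P\,|4t\lambda^2+x\lambda+2t|\Big|\le m,\qquad \|W\|=\sqrt\Delta\qquad(\lambda\in\mathbb R).\tag{5}$$
Also, $\sqrt P\,S$ is rational, with finite poles only at $\pm i$. A similar equation in $\lambda$ is used for the limiting profile in [6].

Where $q\ne0$, write $g=qh$, $G=qH$ and $\varphi=\log|q|$. Let $u,\omega$ be the $x$ and $t$ derivatives of $\arg q$, so that $\omega=\varphi_{xx}+\varphi_x^2-u^2+2\rho$. From $S_x=[U,S]$ and $F^2+GG^*=1$ we get
$$H=\frac1\lambda+\frac{iq_x}{2q\lambda^2}+\frac{iq_t}{4q\lambda^3}+\cdots,\qquad F=1-\frac{\rho}{2\lambda^2}+\frac{\rho u}{2\lambda^3}+\cdots.$$
The $(1,2)$ entry of $W-P\theta'S$ tends to $iq/2$ at infinity. Therefore $f=(x+4\lambda t)P-2t\rho\lambda+\text{const}$, and
$$h_R=4t\lambda^2+(x-2tu)\lambda+4t-\tfrac12xu-t\omega,\qquad h_I=\tfrac12+(2t\lambda+\tfrac12x)\varphi_x+t\varphi_t.\tag{6}$$
Put $k=2f-(2\lambda+u)h_R$. The equations $W_x=[U,W]+PU_\lambda$ and $W_t=[V,W]+PV_\lambda$ read
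$$\begin{aligned}
f_x&=P-2\rho h_I,& f_t&=4\lambda P-2\rho[(2\lambda-u)h_I-\varphi_xh_R],\\
h_{I,x}&=k-\varphi_xh_I,& h_{I,t}&=(2\lambda-u)k-(\varphi_{xx}+\varphi_x^2)h_R-\varphi_th_I,\\
h_{R,x}&=(2\lambda+u)h_I-\varphi_xh_R,& h_{R,t}&=(\omega+4\lambda^2-2\rho)h_I-\varphi_th_R-2\varphi_xf+2P.
\end{aligned}\tag{7}$$
In particular, $k$ has degree at most one. The equation $PS'=[W,S]$ reads
$$PG'=2i(gF-fG),\qquad PF'=2\rho(h_IH_R-h_RH_I).\tag{8}$$

At a critical point of $\varphi$ we have $h_I=\frac12$ and $H_I=O(\lambda^{-4})$. Hence
$$E:=H_R-PF'/\rho=2h_RH_I,\qquad PH_I'=2(h_RF-fH_R).\tag{9}$$
The second identity shows that $f$ is the polynomial part of $h_RF/H_R$. Using $FF'=-\rho(H_RH_R'+H_IH_I')$, we also find
$$E=u\lambda^{-2}-\left(1-\rho-\tfrac34\varphi_{xx}+\tfrac54u^2\right)\lambda^{-3}+\cdots.\tag{10}$$

For $t>0$ put $D_\lambda=\partial_t+(2\lambda+x/2t)\partial_x$, so that $h_I=\frac12+tD_\lambda\varphi$. Let $\mu_1,\mu_2$ be the zeros of $h_R$, and let $\mathcal H$ be the Hessian of $\varphi$. At a critical point, (7) gives
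$$t\mathcal H(\partial_x,D_\lambda)=k(\lambda),\qquad t\mathcal H(D_{\mu_1+\mu_2-\lambda},D_\lambda)=-\varphi_{xx}h_R(\lambda).$$
Suppose $\mathcal H\le0$. If $\varphi_{xx}=0$, then $\partial_x\in\ker\mathcal H$ and $k=0$. Otherwise, taking $\lambda=(\mu_1+\mu_2)/2$ shows that the $\mu_j$ are real. If they coincide, then $D_{\mu_1}\in\ker\mathcal H$ and $k=2t\varphi_{xx}(\lambda-\mu_1)$. If they differ, then $\mathcal H(D_{\mu_1},D_{\mu_2})=0$ and
$$\mathcal H(D_{\mu_j},D_{\mu_j})=16(\mu_1-\mu_2)^2f(\mu_j)/h_R'(\mu_j).$$
In every case, $f/h_R=\lambda+u/2+k/2h_R$ maps the upper half-plane into itself. We obtain the following criterion. Related descriptions for finite-gap solutions appear in [8].

**Theorem 1.** *At a local maximum of $|q|$ with $t>0$, we have $f(\mu)/h_R'(\mu)\le0$ at every simple real zero $\mu$ of $h_R$. Moreover,*
$$\frac{h_R}{f}=\sum_j\frac{p_j}{\lambda-\nu_j},\qquad p_j\ge0,\quad \sum_jp_j=1,\tag{11}$$
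*where the $\nu_j$ are real zeros of $f$.*

We need one elementary estimate. Let $M$ and $X$ be analytic traceless matrices on the unit disc, with $\|M\|\le C_0$, $|\det M|\ge1/C_0$, $\det X=1$ and $X'=\kappa[M,X]$. Split $X=\alpha M/\sqrt{\det M}+X^\perp$ with respect to the trace form. The equation gives $\|X^\perp\|\le C\|X'\|/\kappa$, and $\alpha^2=1-\det X^\perp$. Thus $\|X\|\le C+C\|X'\|/\kappa$, and Cauchy's estimate yields
$$\max_{|z|\le r}\|X\|\le C+\tfrac12\max_{|z|\le r+2C/\kappa}\|X\|.$$
Iterating from $r=3/4$ about $\kappa/8C$ times gains a factor exponentially small in $\kappa$. Once $X$ is bounded, $X^\perp=O(1/\kappa)$ on a smaller disc. This proves the following.

**Lemma.** *There is $\gamma_0=\gamma_0(C_0)>0$ such that $\|X\|\le e^{\gamma_0\kappa}$ implies $X=\pm M/\sqrt{\det M}+O(1/\kappa)$ on $|z|\le\frac12$.*

**Confinement of the peaks.** From now on we pass to subsequences without comment.

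*The line $t=0$.* Here $q$ is real, $f=x\lambda^2+f_0$ and $g=xq\lambda+\frac i2(xq)_x$. The $x$ equation for $W$ gives
$$(xq)_{xx}=4qf_0,\qquad f_{0,x}=1-q(xq)_x.\tag{12}$$
Where $q_x=0$, Eq. (1) gives $\rho_{tt}=-2(4q^3q_{xx}-q_{xx}^2+qq_{xxxx})$. For $x>0$, differentiating (12) twice reduces this to
$$\rho_{tt}=8qq_{xxx}/x=32\rho\,(1-\rho-3f_0/x)/x^2.$$
At a local maximum, $f_0=x\varphi_{xx}/4\le0$. By (4) and (5), $\Delta(0)\le\Delta(i)$, which says $\rho\le1-2f_0/x$. So $\rho_{tt}>0$ unless $f_0=0$ and $\rho=1$. In that case $\Delta(i)=\frac14\ne m^2$. Hence there is no local maximum with $x\neq0$.

At the origin $\rho=4m^2$, and the Taylor expansion of (12) gives
$$\rho_{xx}=-\tfrac83\rho(\rho-1),\qquad\rho_{xt}=0,\qquad\rho_{tt}=-\tfrac{32}{45}\rho(\rho-1)(\rho-4).$$
By (3), $S$ is uniformly bounded for $|\lambda|\ge2m$. Its Laurent coefficients and the Lax equations then give $\partial_x^j\partial_t^lq=O(m^{1+j+2l})$. So, for a fixed $c_1>0$, the origin is the only critical point in the box $|x|\le c_1/m$, $|t|\le c_1/m^2$.

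*Large distances.* Suppose there are local maxima with $t>0$ and $r/m\to\infty$, where $r=|x|+t$. By (5), $W/r$ is bounded and the limit of $\Delta/r^2$ has a simple zero at $i$. Put $d=(m/r)^{3/4}$.

Make $W(i)$ upper triangular by a unitary change of basis, and then conjugate by $\operatorname{diag}(d^{1/2},d^{-1/2})$. On $|\lambda-i|\asymp d^2$ all entries of $W$ become $O(rd)$, while $|\Delta|\asymp r^2d^2$. The Lemma applies with $\kappa=rd$, because (3) bounds the logarithm of the conjugated $S$ by $O(m\log(r/m))=o(rd)$. Hence $\sqrt P\,S=O(1)$ on $|\lambda\mp i|=d^2$, and its $j$-th polar coefficients are $O(d^{2j})$.

Comparison with the expansions at infinity shows that $\delta=1-\rho$, $u$ and $\omega-2$ are $O(d^2)$. For $|\lambda\mp i|\ge\frac18$ we get, with errors $O(d^4)$,
$$\sqrt PF=\lambda+\frac{\delta\lambda+u}{2P},\qquad \sqrt PH=1+\frac{\delta-u\lambda}{2P},\qquad (\lambda-i)\sqrt PE=\frac{u\lambda-\delta}{\lambda+i}.$$
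The constant $\delta$ in the second formula is fixed by $F^2+GG^*=1$ at $\lambda=0$.

By (9), $E$ vanishes at both zeros of $h_R$. By (6), their limits are real, infinite, or of modulus $2^{-1/2}$, so they lie in the domain above. A nonzero multiple of a Möbius function has at most one zero. Hurwitz's theorem therefore forces $\delta,u=O(d^4)$. Then $f=\lambda h_R+O(rd^4)$, and
$$m^2=\Delta(i)=\tfrac14+O(r^2d^4)=\tfrac14+o(m^2),$$
a contradiction.

*A neighborhood of the $x$ axis.* Suppose there are local maxima with $n\to\infty$, $c_1/m\le x\le Cm$, $t>0$ and $t\Lambda/x\to0$, where $\Lambda=(m/x)^{1/2}$. By (5), $W(\Lambda z)/m$ converges to a quadratic polynomial in $z$.

For a large fixed $K$ and $|\lambda|\asymp K\Lambda$, we have $f/P=x(1+O(1/K))$. The Lemma applies there, since $\kappa\asymp Kx\Lambda$ and $\log\|S\|=O(x\Lambda/K)$. So $S$ is bounded for $|\lambda|\ge K\Lambda/2$. By (11), $h/f=O(1/\Lambda)$ for $|\lambda|\asymp K\Lambda$.

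Integrate $PH'+2ifH=2ihF$ along the nearly horizontal curves $\operatorname{Im}\int f/P=\text{const}$. This gives
$$\max_{|\lambda|=K\Lambda}|H|\le\max_{|\lambda|=2K\Lambda}|H|+O(x).$$
By Schwarz's lemma, the maximum on the right is at most half that on the left. Thus $H=O(x)$. The identity $H=hF/f+iPH'/2f$ improves this to $H=O(1/\Lambda)$ for $|\lambda|\ge2K\Lambda$.

It follows that $u=O(\Lambda)$, that $\rho,\omega=O(\Lambda^2)$, and that $\Lambda E(\Lambda z)$ is bounded near $z=\infty$. By (6), $\mu_1/\Lambda\to-\infty$ and $\mu_2=O(\Lambda)$. Then $E(\mu_1)=0$ and (10) give $u/\Lambda\to0$. Let
$$\Lambda^{-2}\to\beta,\qquad\rho/\Lambda^2\to\hat\rho,\qquad\varphi_{xx}/4\Lambda^2\to\alpha\le0.$$
Taking the polynomial part of $h_RF/H_R$ gives $f(\Lambda z)/m\to z^2+\alpha$, so
$$\big(\Delta(\Lambda z)-\rho/4\big)/m^2\to(z^2+\alpha)^2+\hat\rho z^2.$$

Divide the inequality $\Delta(0)-\operatorname{Re}\Delta(i)\le4mt+4t^2$ by $mx$. In the limit it gives $2\alpha+\hat\rho\le\beta$. Hence $\delta_0:=\beta-\hat\rho-3\alpha\ge0$. Equality would force $\alpha=0$, $\hat\rho=\beta$ and $\rho=o(m^2)$, and then $\Delta(i)=o(m^2)$. So $\delta_0>0$.

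Dividing (10) by $2h_R$ and cancelling the zero at $\mu_1$, we find
$$H_I=\frac{\Lambda^2}{8t\mu_1\lambda^4}\big(\delta_0+o(1)+O(\Lambda/\lambda)\big),$$
where the bracket is analytic. Thus $H_I'(\mu_1)<0$. Since $H_R(\mu_1)<0$, Eq. (9) gives $f(\mu_1)<0$. But $h_R'(\mu_1)<0$, which contradicts Theorem 1.

*A local bound.* At any remaining local maximum with $t>0$, put $\Lambda=(m/t)^{1/3}$. The three steps above give $1\lesssim\Lambda\lesssim m$ and $|x|\Lambda^2\lesssim m$. So $W(\Lambda z)/m$ has bounded coefficients.

In the variables $(\Lambda x,\Lambda^2t)$, these coefficients satisfy a closed analytic system with bounded parameters $\Lambda/m$ and $\Lambda^{-2}$. Indeed, $q/\Lambda$ and $q_x/\Lambda^2$ are rational in them, and the only denominator is the leading coefficient of $f(\Lambda z)/m$, which equals $4$ at the base point. Thus, on a fixed small box, $\rho/\Lambda^2$ belongs to one real analytic family with compact parameter set.

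In such a family, the number of components of the set of local maxima is uniformly bounded. This is a case of uniform finiteness for subanalytic sets [9]. The relevant part of a strip $t\asymp t_0$ is covered by $O(m^2(t_0/m)^{2/3})$ boxes. Summing over dyadic strips completes the following result.

**Theorem 2.** *There is an absolute constant $C$ such that, for every $n\ge1$, all peaks lie in $|x|+|t|\le Cn$ and the origin is the only peak on $t=0$. For large $n$, at most $C\delta^{2/3}m^2$ peaks meet $0<t\le\delta m$, and at most $C_\delta$ meet any unit square in $t\ge\delta m$.*

**Limiting spectral curves.** Let $n\to\infty$ and $(x,t)/m\to(\chi,\tau)$ with $\tau>0$. By (5), $W/m\to W_\infty$. Put $\Delta_\infty=\det W_\infty$ and $\xi'=\sqrt{\Delta_\infty}/P$. Horizontal and vertical trajectories are the level curves of $\operatorname{Im}\xi$ and $\operatorname{Re}\xi$, respectively.

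The phases $\xi$ that arise are those of [7]. We need $W$ and $S$ as well as $q$, so we derive them directly. The method uses the relation between WKB limits and harmonic maps to trees [10].

*Growth rates.* On the Riemann surface of $\sqrt P$, let $v_j=\lim m^{-1}\log\|\Psi e_j\|$ for $j\in\{1,2,+,-\}$. The convergence is locally uniform away from the poles. The $v_j$ are subharmonic and vanish on $\mathbb R$. Put $v=\max_jv_j$. For $j\ne l$ we have $v=\max(v_j,v_l)$, and $v_j+v_l\ge0$ because $\det\Psi=1$. By (3),
$$v_{1,2}=\pm\operatorname{Im}\big(\sqrt P(\chi+2\lambda\tau)\big)+o(1)\ \text{ at }\infty,\qquad v_\pm=\pm\tfrac12\log\left|\frac{\lambda-i}{\lambda+i}\right|+O(1)\ \text{ near }i,-i.\tag{13}$$

Near a point where $P\Delta_\infty\ne0$, the WKB theorem [11] provides a fundamental matrix $C_n\exp(-i\sigma_3\int\sqrt\Delta/P)$ with $C_n^{\pm1}$ bounded. So each $v_j$ is locally $\max(\operatorname{Im}\xi+C,-\operatorname{Im}\xi+C')$, where one constant may be $-\infty$. In particular, it is convex with slopes $\pm1$ along vertical trajectories.

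Consider a vertical trajectory that avoids the zeros of $\Delta_\infty$. Since $v\ge0$, we have $v\to\infty$ at both ends, so both ends are poles. By (13), some rate tends to $-\infty$ at each end. These two rates are linear along the whole trajectory, with opposite slopes. Their constant sum is zero. This follows from (13) if one end is infinite. Otherwise the trajectory joins $i$ to $-i$ and crosses $\mathbb R$.

Such trajectories are dense. Hence at every point one rate equals $-v$ and the others equal $v$, and locally $v=|\operatorname{Im}\xi|$ for a suitable primitive. The rates thus define a map into a tree with four legs, labelled $1,2,+,-$. The negative rate selects the leg, and $v$ is the distance from the center.

*The zero set.* The growth rate of $S$ is $v_1+v_2$. The Lemma, applied on a large circle, bounds $S$ near infinity. So $v_1=-v_2$ is harmonic there.

Let $Z$ be the set $\{v=0\}$ in the closed upper half-plane. It is a graph without endpoints that contains $\mathbb R$ and has one further end, at $i\infty$. A nonreal zero of order $j$ on $Z$ emits $j+2$ arcs. A real zero of order $2j$ emits $j$ arcs upward.

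The set $\mathcal D=\{v_+<0\}\cup\{i\}$ is bounded. By the maximum principle, every bounded face of $Z$ contains $i$. So $Z$ has exactly one cycle $\Gamma$, and its interior is $\mathcal D$. There $v$ is a multiple of the Green function, so $\Delta_\infty$ has no zero in $\mathcal D$.

Let $\mathcal K$ be the closure of the union of $\mathcal D$ and its reflection. Then $v_1+v_2=0$ off $\mathcal K$ and $v_++v_-=0$ on $\mathcal K$. With $S_1=-i\Psi\sigma_1\Psi^{-1}$, the Lemma gives
$$S=\pm W/\sqrt\Delta+O(1/m)\ \text{ off }\mathcal K,\qquad S_1=\pm W/\sqrt\Delta+O(1/m)\ \text{ inside }\mathcal K,\tag{14}$$
away from the zeros of $P\Delta_\infty$. By the maximum principle, $S$ also converges near the zeros off $\mathcal K$.

Suppose first that $\Gamma$ misses $\mathbb R$. We call this the *exterior* case. The matrix $\sqrt P\,W_\infty/\sqrt{\Delta_\infty}$ is analytic and single valued off $\mathcal K$. So the zeros there have even order, and $\Gamma$ carries an odd number of zeros. Three would exhaust the degree and send three arcs to $i\infty$, which is impossible. So $\Gamma$ carries one simple zero $\lambda_0=A+iB$, and
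$$\Delta_\infty=h_\infty^2R^2,\quad R^2=(\lambda-A)^2+B^2,\quad f_\infty=(\lambda-A)h_\infty,\quad h/m\to h_\infty,\quad |q|\to B,\quad u\to-2A.\tag{15}$$
Here $h_\infty$ is a real quadratic whose zeros lie off $\mathcal K$.

Now suppose that $\Gamma$ meets $\mathbb R$. Since there is only one cycle, $\Gamma\cap\mathbb R=[a,b]$. The rest of $Z$ is a single arc from $\Gamma\cup\mathbb R$ to $i\infty$. The vertices account for all six zeros, and $W_\infty$ vanishes at the real ones by (5). There are two cases.

- The arc starts at a nonreal point $\lambda_0$. Then (15) holds with $h_\infty=4\tau(\lambda-a)(\lambda-b)$. If $a<b$, we call this a *shelf*.
- The arc starts on $\mathbb R$. Then $g_\infty=0$, and by (4), $f_\infty=(\chi+4\tau\lambda)P\mp1$ has three real zeros. If they are distinct, we call this a *channel*.

The two signs are exchanged by $x\to-x$, so we keep the upper one. Let $\mathcal C$ be the set where this cubic has real zeros $c<a<b$. For $(\chi,\tau)\in\mathcal C$ and $\xi=\chi\lambda+2\tau\lambda^2+s$, the curve $\operatorname{Im}\xi=0$ leaves $\mathbb R$ at these three points. Two of its arcs must join around $i$. The sign of $\xi'$ shows that they are the arcs from $a$ and $b$.

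In (15), Eq. (4) makes $h_\infty$ the polynomial part of $(\chi+4\tau\lambda)P/R$. The condition $\Delta_\infty(i)=1$ becomes
$$(\chi+4\tau A)(A+i)-2\tau B^2=\pm1/R(i).\tag{16}$$
This determines $\pm(\chi,\tau)$ as a real analytic function of $\lambda_0\ne i$.

*Uniqueness.* Suppose a differential of shelf or channel form, normalized as in (4), is given at $(\chi,\tau)$. Label its bounded faces by $\pm$ and its unbounded faces by $1,2$ according to (13). Adjacent faces receive different labels. So $|\operatorname{Im}\xi|$ defines a second map into the tree, with rates $\tilde v_j$.

Near a regular point this map lies in two legs $j,l$, and $\tilde v_j=-\tilde v_l$ is harmonic. The distance between the two maps is then $\max(v_j-\tilde v_j,\,v_l-\tilde v_l)$, which is subharmonic. It is bounded by (13) and vanishes on $\mathbb R$, so it is identically zero. Hence the given differential is the only possible limit at $(\chi,\tau)$.

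*All shelves.* In the metric $|d\xi|$, the domain $\mathcal D$ of a shelf is a half-cylinder of circumference $\pi$. Let $\ell_a,\ell_b$ be the lengths of the arcs from $\lambda_0$ to $a$ and $b$.

Conversely, let $\ell_a,\ell_b>0$ with $\ell_a+\ell_b<\pi$. Glue two half-planes to adjacent boundary arcs of these lengths on such a cylinder. Then glue them to each other along the rays starting at the common endpoint. Doubling and uniformizing, as in [12], gives exactly one shelf differential with poles at $\pm i$ and $\infty$. Its $\xi'$ has no $1/\lambda$ term, since $\operatorname{Im}\xi=0$ at both ends of $\mathbb R$. Shelves therefore correspond bijectively to the points of an open triangle.

The corresponding $\lambda_0$ form an open set. Indeed, by reflection, $\operatorname{Im}\int_{\lambda_0}^{a}\xi'$ and $\operatorname{Im}\int_{\lambda_0}^{b}\xi'$ are fixed combinations of residues. So the connecting arcs persist when $\lambda_0$ moves. By uniqueness, (16) maps this set injectively, and hence homeomorphically, onto an open set $\mathcal S$.

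The variation of $\xi=\int_{\lambda_0}^\lambda\xi'$ is odd in $R$ and has poles only at infinity. It therefore equals $R(\lambda)\,(d\chi+2(\lambda+A)d\tau)$. Since $\xi'(a)=\xi'(b)=0$, we get
$$|d\ell_a\wedge d\ell_b|=\pi^2J\,d\chi\,d\tau,\qquad J=\frac2{\pi^2}(b-a)R(a)R(b),\tag{17}$$
with $R>0$ on $\mathbb R$. The triangle has area $\pi^2/2$.

In the cases not yet named, the discriminant of $f_\infty$ or of $h_\infty$ vanishes. These are nontrivial analytic conditions on $(\chi,\tau)$ and on $\lambda_0$, respectively. We have proved the following.

**Theorem 3.** *Outside a null set of $(\chi,\tau)$, every limit is a shelf, a channel or an exterior curve. On $\mathcal S$ the limit is a unique shelf, and on $\mathcal C$ it is a unique channel. Moreover, $\iint_{\mathcal S}J\,d\chi\,d\tau=\frac12$.*

**Peaks of the fundamental pattern.** We now examine the three types of limit.

*The gaps at $a$ and $b$.* For real $\lambda$, regard $W/P$ and $S$ as vectors $\mathbf w,\mathbf s\in\mathbb R^3$. Then $\mathbf s'=2\mathbf w\times\mathbf s$. Put $\mathbf n=\mathbf w/|\mathbf w|$. For a shelf or a channel, (14) and $\operatorname{tr}SS_1=0$ show that $\mathbf s\cdot\mathbf n$ tends to $\pm1$ just left of $a$ and to $0$ just right of $a$.

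Let $\gamma_n$ be the minimum of $|\mathbf w|$ near $a$, attained at $a_n$. Then $|\mathbf w|\asymp\gamma_n+m|\lambda-a_n|$. Integrate
$$(\mathbf s\cdot\mathbf n)'=\mathbf s'\cdot(\mathbf n\times\mathbf n')/2|\mathbf w|$$
by parts. This shows that $\mathbf s\cdot\mathbf n$ changes by $O(m/\min_I|\mathbf w|^2)$ on any interval $I$ near $a$. Hence $\gamma_n/\sqrt m$ has a finite limit $\gamma$. Up to $O(K^{-2})$, the whole change takes place in $|\lambda-a_n|\le K/\sqrt m$.

On this scale the equation converges, after a rotation, to $\psi_y=-i(|\xi''(a)|y\sigma_3+\gamma\sigma_1)\psi$. By the Landau–Zener formula [13], this equation takes $\mathbf s\cdot\mathbf n=\pm1$ to $\pm(1-2e^{-\pi\gamma^2/|\xi''(a)|})$. The latter must vanish, so
$$\gamma_n^2\sim\frac{\log2}{\pi}\,m|\xi''(a)|.\tag{18}$$
The same holds at $b$.

*Shelves.* Work in a box of fixed size, with local coordinates $(\tilde x,\tilde t)$. By (18), the linear polynomials $h_I$ and $k$ are $O(\sqrt m)$ at two separated points, so their coefficients are $O(\sqrt m)$. By (6) and (7), $\nabla\varphi$, $\varphi_{xx}$ and $\nabla u$ are then $O(m^{-1/2})$, and $\nabla k=O(\sqrt m)$.

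Put $\eta=h_I(a)/\sqrt m$ and $\eta_1=k(a)/\sqrt m$. Since $h_R(a)=o(m)$, Eqs. (7) and (15) give
$$\eta_x=\eta_1+o(1),\qquad\eta_t=2(a+A)\eta_1+o(1),\qquad\eta_{1,x}=-4R(a)^2\eta+o(1).$$
So $\eta$ converges in $C^1$ to a sinusoid with phase $\Theta_a=2R(a)(\tilde x+2(a+A)\tilde t)+\text{const}$. Its amplitude is nonzero. Otherwise $W=o(\sqrt m)$ at the zero of $h_R$ near $a$, contrary to (18). The same holds at $b$.

In the limit $D_a\Theta_b=D_b\Theta_a=0$, because $a+b+A=-\chi/4\tau$. Hence
$$\sqrt m\,\nabla\varphi\to\nabla(C_a\cos\Theta_a+C_b\cos\Theta_b)\ \text{ in }C^1,\qquad C_aC_b\ne0.\tag{19}$$
This is the interference pattern of [7]. Its critical points are nondegenerate, and it has one maximum in each cell of area $1/J$. So for large $n$, a square of side $L$ contains $JL^2+O(L)$ peaks, uniformly on compact subsets of $\mathcal S$.

*Exterior.* Suppose an exterior curve is a limit along critical points. By (14) and (15), $E\to\pm(R^2-P)/R^3$ off $\mathcal K$. By (9) and Hurwitz's theorem, $h_\infty$ divides $R^2-P$, which has degree at most one. So $R^2=P$, contradicting $\Delta_\infty(i)=1$.

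*Channels.* Here $f$ has simple zeros $\nu_c,\nu_a,\nu_b$ tending to $c,a,b$. Near $c$ we choose the branch with $F\to1$, and we have $G\to0$. By (8), $g(\nu_c)=PG'/2iF=o(1)$. Together with (18), this gives $g=O(\sqrt m)$. Then (14) gives $G=O(m^{-1/2})$ near $c$. Therefore
$$q,q_x,g(\nu_c)=O(m^{-1/2}),\qquad |g(\nu_j)|^2\sim\frac{\log 2}{\pi}\,mP(j)^2|\xi''(j)|\quad(j=a,b).\tag{20}$$

Suppose the points are local maxima. By (11), $h_R(\nu_j)=p_jf'(\nu_j)$. So (20) gives $\rho\asymp1/m$ and, in the limit,
$$p_c=0,\qquad \frac{p_a^2}{p_b^2}=\frac{|\xi''(b)|}{|\xi''(a)|}=\frac{(b-c)P(a)}{(a-c)P(b)}.$$
By (14), near $c$ we have $H\to H_\infty=p_a/(\lambda-a)+p_b/(\lambda-b)$ and $E\to H_\infty(1+PH_\infty')$. A zero of $h_R$ tends to $c$, so (9) requires
$$\frac{p_a}{(a-c)^2}+\frac{p_b}{(b-c)^2}=\frac1{1+c^2}.\tag{21}$$

The numbers $c,a,b$ solve $1/P=\chi+4\tau\lambda$. Rolle's theorem gives $a<0$, and Vieta's formulas give $ab+c(a+b)=1$. For either sign of $b$ it follows that $ab<1$, and hence $a+b<0$. Thus $p_a>p_b$, and the left side of (21) is at least
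$$\frac1{(a-c)(b-c)}=\frac1{c^2+2ab-1}>\frac1{1+c^2}.$$
So a channel is not a limit along local maxima.

Now choose one point in each peak, divide its coordinates by $m$, and give it mass $m^{-2}$. By Theorem 2, these measures have bounded mass and support, and every weak limit is absolutely continuous. By Theorem 3 and the last two steps, a limit has no mass in $\{\tau>0\}\setminus\mathcal S$. By (19), its density on $\mathcal S$ is $J$. Adding the reflected half-plane gives the main result.

**Theorem 4.** *The fundamental order-$n$ RW has $(1+o(1))n^2$ peaks in $\mathbb R^2$. Their positions $(x,t)/n$ are asymptotically distributed with density $J(\chi,|\tau|)$ on $\mathcal S$ and its reflection. In the coordinates $(\ell_a,\ell_b)$, this is the uniform distribution on two triangles. On compact subsets of $\mathcal S$, the peaks are nondegenerate for large $n$, and their heights converge uniformly to $B(\chi,\tau)$.*

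**Rogue waves with more peaks.** The channels contain long, almost level ridges. A small change of the internal parameters breaks them into peaks.

Choose a closed disc $\mathcal U\subset\mathcal C$ and $0<\alpha<1$ with $\mathcal U/\alpha\subset\mathcal C$. Put $\zeta^2=(\lambda-i)/(\lambda+i)$, and in (2) take
$$w=\varepsilon\zeta^{2(n-l)},\qquad l=\lfloor\alpha m\rfloor,\qquad\varepsilon=m^{-3/4}.\tag{22}$$
Call the resulting DT and RW $T^w$ and $q^w$. Since $\overline{w(-\bar\lambda)}=w(\lambda)$, the modulus $|q^w|$ is even in $t$. Define
$$N=\zeta^{-2l}Ye_-e_+^{\mathsf T}Y^{-1}=\zeta^{2(m-l)}\Psi e_-e_+^{\mathsf T}\Psi^{-1}.$$
Applying $T^wT^{-1}(I+\varepsilon N)$ to $Ye_\pm$ and using (2) shows that this matrix is analytic at $i$. Thus $T^wT^{-1}$ solves a Riemann–Hilbert problem with jump $I+\varepsilon N$ on $\Gamma$, together with the reflected jump.

For a shelf or a channel, $N$ is bounded on $\Gamma$. To see this, consider three parts of the contour.

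- On $[a,b]$, $\Psi$ is unitary and $|\zeta|=1$.
- On the upper arc away from its ends, $v=0$ and $|\zeta|<1$.
- Near $a$ and $b$, $W_\infty$ is small. So $\|\Psi\|\le e^{\delta m\operatorname{Im}\lambda}$ with $\delta$ as small as we wish, and the factor $\zeta^{2(m-l)}$ dominates.

A problem with jump $I+O(\varepsilon)$ on a fixed contour has a unique solution, given by its Neumann series [14]. Hence
$$q^w-q=-2i\varepsilon\big(\operatorname{Res}_iN_{12}-\overline{\operatorname{Res}_iN_{21}}\big)+O(\varepsilon^2)=O(\varepsilon).\tag{23}$$
On the shelves this is $o(m^{-1/2})$, so every maximum in (19) survives. These maxima give $(1-o(1))n^2$ peaks of $q^w$.

Now let $(\chi,\tau)\in\mathcal U$ and work in a box of fixed size. By (4) and (20), $f=(x+4\lambda t)P-m+O(1)$. The vector $\psi=\Psi e_-$ is an eigenvector of $S_1$, with growth rate $-\operatorname{Im}\xi$ in $\mathcal D$. On compact subsets of the interior of $\mathcal K$ away from $\pm i$, Eq. (14) and $P\psi'=W\psi$ therefore give
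$$\psi=C_n(\lambda)\,e^{i(x\lambda+2t\lambda^2+ms)}\big(e_2+O(m^{-1/2})\big).$$
The scalars $C_n^{\pm1}$ are analytic and bounded. By the Lax pair, $C_n$ changes by $o(1)$ across the box. Up to sign, $N_{21}=\zeta^{2(m-l)}\psi_2^2$ and $N_{12}=\zeta^{2(m-l)}\psi_1^2$.

The limiting phase of $N_{21}$ is $\chi\lambda+2\tau\lambda^2+\alpha s$. Its stationary points satisfy $c'<c$ and $a<a'<b'<b$. Compute the residues along a real segment slightly longer than $[a',b']$, closed by an arc in $\mathcal D$ on which this phase has positive imaginary part. The arc and $N_{12}$ contribute $O(1/m)$. With $\mathcal E_\lambda=e^{-2i(\lambda\tilde x+2\lambda^2\tilde t)}$, stationary phase gives
$$\varepsilon^{-1}\sqrt m\,(q^w-q)\to C_1\mathcal E_{a'}+C_2\mathcal E_{b'},\qquad C_1C_2\ne0.$$

By (20) and the equations for $W$, the ratio $g(j)/\sqrt m$ tends to a nonzero multiple of $\mathcal E_j$ for $j=a,b$. It tends to zero for $j=c$. The leading coefficient of $g$ is $4tq$, so
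$$\sqrt m\,q\to C_3\mathcal E_a+C_4\mathcal E_b,\qquad C_3C_4\ne0.$$
Moreover,
$$\rho+tD_{\nu_c}\rho=2\operatorname{Im}\big(\bar q\,g(\nu_c)\big)=O(1/m),$$
so $D_{\nu_c}\rho=O(m^{-2})$. We may freeze $D_{\nu_c}$ at the center of the box, since it varies by $O(1/m)$ and $\nabla\rho=O(1/m)$.

Let $y$ be the linear coordinate that is constant along this direction, normalized so that $y\to\tilde x+2(a+b)\tilde t$. Since $1/m=o(\varepsilon)$, we obtain
$$m|q^w|^2=\Phi_n(y)+\varepsilon\,\Xi(y,\tilde t)+o(\varepsilon),$$
where $\Phi_n$ converges to a constant plus a nonzero cosine.

At a maximum $y_0$ of that cosine, $\Xi(y_0,\cdot)$ is a sum of two nonzero sinusoids. Their frequencies are $4(a'-a)(b-a')$ and $4(b'-a)(b-b')$. These are positive, and they differ because $a'+b'-a-b=c-c'\ne0$. So there are times $t_-<t_0<t_+$ with $\Xi(y_0,t_0)>\Xi(y_0,t_\pm)$.

Take a thin parallelogram $|y-y_0|\le\delta$, $t_-\le\tilde t\le t_+$. For large $n$, the term $\Phi_n$ prevents the maximum of $|q^w|$ from lying on its sides, and $\Xi$ prevents it from lying on its ends. So the parallelogram contains a peak.

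This argument applies to every sequence of points in $m\mathcal U$. Hence there is a fixed $L$ such that, for large $n$, every disc of radius $L$ centered in $m\mathcal U$ contains a peak. The area of $m\mathcal U$ is proportional to $m^2$, and $\mathcal C$ is disjoint from $\mathcal S$. This proves the following.

**Theorem 5.** *There is $c_0>0$ such that, for all large $n$, the order-$n$ RW with parameters (22) has at least $(1+c_0)n^2$ peaks. In particular, it has more than $n(n+1)-1$ peaks, and more than the fundamental pattern of the same order.*

**Conclusion.** The count proposed in [1] for the fundamental pattern is correct to leading order. The arrangement in two triangles described there also holds asymptotically, in the coordinates $(\ell_a,\ell_b)$. However, $n(n+1)-1$ is not an upper bound for order-$n$ RWs. A change of size $O(n^{-3/4})$ on compact parts of the shelves and channels adds a fixed proportion of new, shallow peaks.

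The exact formula remains open. Its lower order terms depend on the peaks near the center and along the edges of the shelves, which Theorem 2 bounds but does not enumerate.
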